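\documentclass{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools,parskip,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\LL{\mathcal{L}}
\newcommand\N{\mathcal{N}}
\newcommand\OO{\mathcal{O}}
\newcommand\MM{\mathbf{M}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\op{\mathrm{op}}
\newcommand\cl[1]{\overline{\{#1\}}}
\newcommand\Gzero{\mathrm{G}_0}
\newcommand\Kzero{\mathrm{K}_0}
\newcommand\Kone{\mathrm{K}_1}
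\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Corr{Corr}
\DeclareMathOperator\Cyc{Z}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Rat{Rat}
\DeclareMathOperator\spe{sp}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Tor{Tor}

\title{Relative tensor triangular Chow groups\\ for algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the relative tensor triangular Chow groups of a coherent algebra $\A$ of finite global dimension on a finite-dimensional noetherian scheme are governed by the semisimple algebras $\A_x/\rad\A_x$. If two such algebras have Morita equivalent semisimple quotients at every point, then in every degree their Chow groups become isomorphic after localization at any prime, and also after passing to a suitable finite power. An example built from the M\"obius--Kantor configuration shows that the groups themselves need not be isomorphic. We also extend the formula of Belmans and Klein for hereditary orders on curves to explicit formulas in higher dimension. The main tool is a decomposition theorem in a category of correspondences given by bimodules.
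\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{BK}, Belmans and Klein studied the Chow groups $\CH^\Delta_p(X,\A)$ of a possibly noncommutative coherent algebra $\A$ on a noetherian separated scheme $X$. These are defined by Klein's relative version~\cite{Klein} of a construction of Balmer~\cite{Balmer}. Their main computation concerns a hereditary order $\A$ on a smooth quasiprojective curve $C$. If $\overline\A$ is a maximal order containing $\A$ and $r_x$ is the number of simple $\A_x$-modules, then by \cite[theorem~7.18]{BK}
\begin{equation}\label{eq:BK}
  \CH^\Delta_0(C,\A)\cong\Cl(\overline\A)\oplus\ZZ^{\rho},\qquad \rho=\sum_x(r_x-1).
\end{equation}
In higher dimension and below the top degree, the descriptions we know of concern commutative algebras \cite[\S6]{BK}, divisors on terminal orders over surfaces \cite[\S3.7]{AdJ}, and Azumaya algebras \cite{KL,Antieau}. Two obstacles to going further are named in \cite[\S7.2]{BK}: orders have no local classification in higher dimension, and the generic Brauer class affects the answer.

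One can read \eqref{eq:BK} as saying that the Chow groups see the simple modules, but not the extensions between them. Our main result, theorem~\ref{thm:main}, shows that this holds in every dimension and degree, for every Brauer class, and for algebras that need not be orders. Let $X$ have finite Krull dimension, and let $\A$ and $\B$ be coherent algebras of finite global dimension such that $\A_x/\rad\A_x$ and $\B_x/\rad\B_x$ are Morita equivalent over $k(x)$ for all $x\in X$. Then there is an $N\geq1$ such that, for all $p$ and all primes $\ell$,
\begin{equation}\label{eq:main}
\begin{aligned}
  \CH^\Delta_p(X,\A)\otimes\ZZ_{(\ell)}&\cong\CH^\Delta_p(X,\B)\otimes\ZZ_{(\ell)},\\
  \CH^\Delta_p(X,\A)^{\oplus N}&\cong\CH^\Delta_p(X,\B)^{\oplus N}.
\end{aligned}
\end{equation}
The groups themselves are isomorphic if one of them is finitely generated, and also for zero-cycles on varieties over an algebraically closed field. In general they are not: theorem~\ref{thm:counter} gives a counterexample on a regular affine scheme of dimension two. Finite global dimension cannot be omitted either (example~\ref{ex:infinite}).

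We also obtain explicit formulas for algebras of finite global dimension.
\begin{itemize}
\item In codimension one, \eqref{eq:BK} holds for all such orders on normal schemes (theorem~\ref{thm:divisors}).
\item If certain finitely many subschemes have regular normalizations, on which the simple modules are unramified, then there is an integral formula in every degree (theorem~\ref{thm:regular} and corollary~\ref{cor:regular}).
\item There is an analogue of \eqref{eq:BK} for zero-cycles of tame orders on surfaces, with no restriction on the ramification (corollary~\ref{cor:surface}).
\item On any variety, the rational Chow groups in codimension at most two are expressed through ordinary Chow groups of normal varieties (theorem~\ref{thm:singular}). This formula fails in codimension three.
\end{itemize}

The main ingredient is theorem~\ref{thm:decomposition}. With $\ZZ_\ell$ or $\QQ$ as coefficients, it splits $\A$ into pieces that are determined by their generic fibres, and hence do not depend on $\A$. The splitting takes place in a relative version of the categories of correspondences of Merkurjev--Panin \cite{MP} and Tabuada--Van den Bergh \cite{TV1,TV2}. The latter authors also use a nilpotence argument for Azumaya algebras. Over a point, the comparison of an algebra with its semisimple quotient goes back to Keller \cite{Keller}, and Keating \cite{Keating} decomposed the K-theory of tiled orders over discrete valuation rings. The idea of combining the Krull--Schmidt property with fullness of restriction, and of reading off multiplicities from local intersection forms, is borrowed from the theory of parity sheaves \cite{JMW}; see also \cite{dCM} and Wildeshaus's intermediate extension of Chow motives \cite{Wildeshaus}. We show that this mechanism applies to all coherent algebras of finite global dimension, with no hypothesis on stratifications or singularities.

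Section~\ref{sec:prelim} sets up the correspondences, and section~\ref{sec:nil} proves a nilpotence and finiteness theorem for them. The decomposition theorem and \eqref{eq:main} are deduced in section~\ref{sec:decomposition}. Section~\ref{sec:compute} contains the explicit formulas, and section~\ref{sec:counter} the counterexamples.

\section{Preliminaries on cycles and bimodules}\label{sec:prelim}

\begin{convention}
Throughout, $X$ is a noetherian separated scheme of finite Krull dimension $d$, and $X_{(p)}$ is the set of points whose closure has dimension $p$. An \emph{algebra} is a coherent $\OO_X$-algebra. It is \emph{regular} if all its stalks have finite global dimension. Modules are right modules unless stated otherwise, and $\Gzero(\A)=\Kzero(\coh\A)$. The \emph{residue algebra} at $x$ is the semisimple $k(x)$-algebra $\A(x)\coloneqq\A_x/\rad\A_x$. An algebra over a field is \emph{split} if its simple modules are absolutely simple.
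\end{convention}

Recall that the global dimension of $\A_x$ equals the projective dimension of $\A(x)$. By quasi-compactness, a coherent left or right module over a regular algebra has bounded projective dimension on stalks.

\subsection{Cycle groups and Chow groups}
Let $\coh_{\leq p}\A$ be the category of coherent modules with support of dimension at most $p$. Put
\[
  \Cyc_p(\A)\coloneqq\coker\bigl(\Kzero(\coh_{\leq p-1}\A)\to\Kzero(\coh_{\leq p}\A)\bigr)=\bigoplus_{x\in X_{(p)}}\Gzero(\A(x)).
\]
Let $\Rat_p(\A)\subset\Cyc_p(\A)$ be the image of the kernel of $\Kzero(\coh_{\leq p}\A)\to\Kzero(\coh_{\leq p+1}\A)$, and put $\CH_p(\A)\coloneqq\Cyc_p(\A)/\Rat_p(\A)$. Localization and d\'evissage \cite[\S5]{Quillen} give
\begin{equation}\label{eq:coker}
  \CH_p(\A)=\coker\Bigl(\bigoplus_{y\in X_{(p+1)}}\Kone(\A(y))\xrightarrow{\ \partial\ }\Cyc_p(\A)\Bigr).
\end{equation}
If $\A$ is regular, then $\CH_p(\A)=\CH_p^\Delta(X,\A)$ by \cite[\S5.2]{BK}. An algebra on a scheme $Y$ finite over $X$ will be identified with its direct image, which does not change these groups. If $Y$ is of finite type over a field, then $\CH_p(\OO_Y)$ is the usual Chow group $\CH_p(Y)$.

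\subsection{Bimodules as correspondences}
Put $\Corr(\A,\B)\coloneqq\Gzero(\A^\op\otimes_{\OO_X}\B)$, the Grothendieck group of coherent $(\A,\B)$-bimodules. For a field-valued point $\Spec F\to X$, the \emph{fibre} of $\A$ is the finitely generated free abelian group $\Phi_F(\A)\coloneqq\Gzero(\A_F)$. We write $\Phi_{\bar x}$ when $F$ is an algebraic closure of $k(x)$.

Suppose that $\A$ is regular. For a coherent $(\A,\B)$-bimodule $M$, the expression
\[
  [L]\cdot[M]\coloneqq\sum_i(-1)^i[\Tor_i^{\A}(L,M)]
\]
is additive in both variables and does not enlarge supports. So every $f\in\Corr(\A,\B)$ defines maps
\begin{equation}\label{eq:actions}
  \Kzero(\coh_{\leq p}(\C^\op\otimes\A))\to\Kzero(\coh_{\leq p}(\C^\op\otimes\B)),\qquad\Phi_F(\A)\to\Phi_F(\B)
\end{equation}
for every algebra $\C$. In the second map Tor is taken over the stalk of $\A$ at the image of $\Spec F$, and $F$ acts through $L$. For $p=d$ the first map is a composition of correspondences, which we write \emph{from left to right}. For $\C=\OO_X$ it induces maps on $\Cyc_p$, $\Rat_p$ and $\CH_p$. The map on $\Cyc_p$ is the sum of the maps on the $\Phi_{k(x)}$.

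\begin{lemma}
Let $\A,\B$ be regular, $f\in\Corr(\A,\B)$ and $g\in\Corr(\B,\B')$. Then $(\lambda\cdot f)\cdot g=\lambda\cdot(f\cdot g)$ for every $\lambda$ in the source of either map in \eqref{eq:actions}.
\end{lemma}
\begin{proof}
Let $\lambda=[L]$, $f=[M]$ and $g=[N]$. On an affine open, choose projective resolutions $P\to L$ over $\A$ and $Q\to N$ over $\B^\op$. The two spectral sequences of $P\otimes_\A M\otimes_\B Q$ have second pages $\Tor^\B_j(\Tor^\A_i(L,M),N)$ and $\Tor^\A_i(L,\Tor^\B_j(M,N))$. They have finitely many nonzero terms and a common abutment. From the second page on they are independent of the resolutions, compatible with localization, and $\OO_X$-linearly functorial in $L$ and $N$. Hence they glue and carry the outer actions. Now take Euler characteristics.
\end{proof}

\begin{definition}
Let $\Lambda$ be one of $\ZZ$, $\ZZ_{(\ell)}$, $\ZZ_\ell$, $\QQ$. The category $\MM(X,\Lambda)$ is the idempotent completion of the category of regular algebras with morphism groups $\Corr(\A,\B)\otimes\Lambda$. Its objects are written $E=(\A,e)$.
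\end{definition}

Products of algebras are direct sums in this category, and Morita equivalent algebras are isomorphic. The groups $\Cyc_p$, $\Rat_p$, $\CH_p$ and $\Phi_F$, tensored with $\Lambda$, extend to additive functors which we denote by the same symbols. There are restriction functors to open subsets, and to $\Spec\OO_{X,x}$; the latter is written $E\mapsto E_x$. \emph{These restriction functors are full}, because coherent modules extend.

\subsection{Fibres and specialization}
For a field extension $F\subset F'$, extension of scalars $\Phi_F(\A)\to\Phi_{F'}(\A)$ commutes with correspondences. It is injective, and it is bijective if $\A_F$ is split. It identifies $\Phi_F(\A)_\QQ$ with the Galois invariants in $\Phi_{\overline F}(\A)_\QQ$.

Let $R$ be a discrete valuation ring over $X$, with fraction field $K$, residue field $\kappa$ and uniformizer $\pi$. Brauer's decomposition map $\spe_R\colon\Phi_K(\A)\to\Phi_\kappa(\A)$ is characterized by
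\[
  \spe_R[T\otimes_RK]=[\coker(\pi|T)]-[\ker(\pi|T)]
\]
for all finitely generated $\A_R$-modules $T$.

\begin{lemma}\label{lem:sp}
The maps $\spe_R$ commute with correspondences.
\end{lemma}
\begin{proof}
Let $L$ be an $\A_R$-lattice and $M$ a bimodule. The $\B_R$-modules $T_i=\Tor_i^\A(L,M)$ are finitely generated, and $\Tor^\A_i(L/\pi L,M)$ is an extension of $\ker(\pi|T_{i-1})$ by $\coker(\pi|T_i)$. Take the alternating sum.
\end{proof}

\begin{lemma}\label{lem:constructible}
Fix $x\in X$ and finitely many algebras. There is a nonempty open $U\subset\cl x$ such that for each $z\in U$ there are isomorphisms $\Phi_{\bar x}(\A)\cong\Phi_{\bar z}(\A)$, one for each of the given algebras, which commute with all correspondences between them.
\end{lemma}
\begin{proof}
Choose a finite extension $K$ of $k(x)$ splitting all the algebras. By spreading out we find an affine open $U\subset\cl x$, a finite surjection $W\to U$ from an integral scheme with function field $K$, and surjections $\A_W\to\prod_i\Mat_{n_i}(\OO_W)$ with nilpotent kernels. Put $L_i=\OO_W^{n_i}$. For every field-valued point $F$ of $W$, the algebra $\A_F$ is split and its simple modules are the $L_i\otimes F$.

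If $z\neq x$, choose $w\in W$ above $z$ and a discrete valuation ring $R$ of $K$ dominating $\OO_{W,w}$. Then $\spe_R[L_i\otimes K]=[L_i\otimes\kappa]$, so $\spe_R$ is bijective. Compose it with the isomorphisms $\Phi_{\bar x}\cong\Phi_K$ and $\Phi_\kappa\cong\Phi_{\bar\kappa}\cong\Phi_{\bar z}$, and apply lemma~\ref{lem:sp}.
\end{proof}

\section{A nilpotence theorem}\label{sec:nil}
The groups $\Corr(\A,\B)$ can be very large; for instance $\Corr(\OO_X,\OO_X)=\Gzero(X)$. In this section we show that they are finitely generated up to nilpotents. For regular $\A$ and $\B$, let $\N(\A,\B)$ be the group of correspondences that act by zero on $\Phi_{\bar x}$ for all $x\in X$. These groups form an ideal $\N$.

\begin{theorem}\label{thm:nil}
The group $\Corr(\A,\B)/\N(\A,\B)$ is free of finite rank, and every composite of $d+1$ elements of $\N$ is zero.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:constructible} and noetherian induction give a finite set $\Sigma\subset X$ such that $\N(\A,\B)$ is the kernel of
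\begin{equation}\label{eq:finite}
  \Corr(\A,\B)\to\prod_{x\in\Sigma}\Hom(\Phi_{\bar x}(\A),\Phi_{\bar x}(\B)).
\end{equation}
This proves the first assertion.

Let $f\in\N(\A,\B)$ and $t\in\Kzero(\coh_{\leq p}(\C^\op\otimes\A))$. We claim that $t\cdot f$ comes from $\coh_{\leq p-1}(\C^\op\otimes\B)$, in other words that its $p$-cycle vanishes. The component of this cycle at $x\in X_{(p)}$ is $t_x\cdot f$, and its vanishing can be tested over $F=\overline{k(x)}$. Every simple $(\C_F,\A_F)$-bimodule has the form $S'\otimes_FS$, with $S'$ a left $\C_F$-module and $S$ an $\A_F$-module. The claim follows since
\[
  [S'\otimes_FS]\cdot f=[S']\otimes([S]\cdot f)=0.
\]
Start with an identity correspondence and $p=d$, and apply the claim $d+1$ times.
\end{proof}

\begin{corollary}\label{cor:KS}
An object of $\MM(X,\Lambda)$ with $\Phi_{\bar x}(E)=0$ for all $x$ is zero. If $\Lambda$ is $\ZZ_\ell$ or $\QQ$, then $\MM(X,\Lambda)$ is a Krull--Schmidt category: every object is a finite direct sum of objects with local endomorphism rings, uniquely up to order and isomorphism.
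\end{corollary}
\begin{proof}
As $\Lambda$ is flat, the kernel of \eqref{eq:finite} tensored with $\Lambda$ is $\N\otimes\Lambda$, which contains no nonzero idempotent. Modulo this nilpotent ideal, endomorphism rings are finite $\Lambda$-algebras. For $\Lambda=\ZZ_\ell$ or $\QQ$ they are therefore semiperfect.
\end{proof}

\section{The decomposition theorem}\label{sec:decomposition}

\subsection{Supports and residue algebras}
The \emph{support} of an object $E$ is the closure of $\{x:\Phi_{\bar x}(E)\neq0\}$. By corollary~\ref{cor:KS}, $E$ restricts to zero outside its support. By lemma~\ref{lem:constructible}, $\Phi_{\bar x}(E)\neq0$ at each generic point $x$ of the support.

We regard $\MM(k(x),\Lambda)$ as a full subcategory of $\MM(\OO_{X,x},\Lambda)$. In the latter category, the bimodule $\A(x)$ defines morphisms
\[
  \A(x)\xrightarrow{\ c\ }\A_x\xrightarrow{\ c'\ }\A(x).
\]

\begin{lemma}\label{lem:residue}
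Let $x\in X$.
\begin{enumerate}
\item For $V\in\MM(k(x),\Lambda)$, every morphism $V\to\A_x$ factors uniquely through $c$, and every morphism $\A_x\to V$ factors uniquely through $c'$.
\item The assignment $\A\mapsto\A(x)$ extends to an additive functor $\MM(X,\Lambda)\to\MM(k(x),\Lambda)$. The morphism $c$ extends to a natural transformation $E(x)\to E_x$, which is bijective on $\Phi_F$ for all fields $F\supset k(x)$.
\item If $x$ is a generic point of $\supp E$, then $E(x)\to E_x$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For a $k(x)$-algebra $D$, the surjection $D^\op\otimes\A_x\to D^\op\otimes\A(x)$ has nilpotent kernel. So restriction of scalars, which is composition with $c$, is bijective on $\Gzero$. The same argument applies to $c'$ and to $\Phi_F$. This proves (1), and (2) follows by Yoneda's lemma.

For (3), let $E=(\A,e)$. The class $e_x$ vanishes on the punctured spectrum, so it is a combination of simple bimodules. By Nakayama's lemma these are killed by $\rad\A_x$, so $e_x$ factors through $c$. Thus $E_x$ is a summand of $\A(x)$, and lies in $\MM(k(x),\Lambda)$ up to isomorphism. Now use (1) and Yoneda's lemma again.
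\end{proof}

The next lemma is essentially contained in \cite{MP,TV2}.

\begin{lemma}\label{lem:field}
For a field $k$, the functor $\Phi_{\bar k}$ identifies $\MM(k,\QQ)$ with the semisimple category of finite-dimensional discrete $\QQ$-representations of the absolute Galois group of $k$.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:residue}(3) it suffices to prove full faithfulness for semisimple algebras $A,B$. The space $\Corr(A,B)_\QQ$ consists of the Galois invariants in $\Gzero(A_{\bar k}^\op)\otimes\Gzero(B_{\bar k})\otimes\QQ$. As $A_{\bar k}$ is a product of matrix algebras over local rings, its indecomposable projective modules form a basis of $\Gzero(A_{\bar k})_\QQ$. Under the tensor product this basis is dual to that of the simple left modules, which gives full faithfulness. Galois extensions of $k$ yield all regular representations, which gives essential surjectivity.
\end{proof}

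\subsection{Indecomposable objects and their multiplicities}

\begin{theorem}\label{thm:decomposition}
Let $\Lambda$ be $\ZZ_\ell$ or $\QQ$, and let $E\in\MM(X,\Lambda)$ be indecomposable. Then $\supp E$ is irreducible. If $x$ is its generic point, then $V=E(x)$ is indecomposable, and the pair $(x,V)$ determines $E$ up to isomorphism. Writing $E=I(x,V)$, every regular algebra therefore has a unique finite decomposition $\A\cong\bigoplus I(x,V)^{m(x,V)}$, and for all $p$
\[
  \CH^\Delta_p(X,\A)\otimes\Lambda\cong\bigoplus_{(x,V)}\CH_p(I(x,V))^{m(x,V)}.
\]
\end{theorem}
\begin{proof}
By corollary~\ref{cor:KS} and fullness, every nonzero restriction of $E$ has a local endomorphism ring. Suppose that $\supp E$ has two generic points $x\neq y$. Choose an open $U$ containing both, which meets $\supp E$ in a disjoint union of closed sets $Z_1\ni x$ and $Z_2\ni y$. The identity of $E|_U$ vanishes outside $Z_1\sqcup Z_2$. By the localization sequence it is a sum $g_1+g_2$ of endomorphisms, where $g_i$ is a combination of bimodules supported on $Z_i$. Now $g_1$ kills $\Phi_{\bar y}(E)\neq0$ and $g_2$ kills $\Phi_{\bar x}(E)\neq0$. So neither is a unit, which is impossible in a local ring.

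Thus $\supp E=\cl x$, and $E(x)\cong E_x$ is indecomposable. Let $E'$ be indecomposable with the same pair $(x,V)$. Lift mutually inverse isomorphisms between $E_x$ and $E'_x$ to morphisms $f$ and $g$ over $X$. Then $fg$ maps to $1$ in a nonzero quotient of the local ring $\End(E)$, so it is a unit. The same holds for $gf$.
\end{proof}

\begin{remark}
The notation reflects the analogy with intersection complexes. We do not prove a comparison with them; see \cite{Padurariu} for results of that kind on good moduli spaces. Nor do we claim that $I(x,V)$ exists for every pair: the existence of a regular algebra with given support constrains the singularities \cite{DITV}.
\end{remark}

The multiplicities can be computed locally.

\begin{definition}
The \emph{Euler class} of a regular algebra $\A$ at $x$ is
\[
  \chi_x\coloneqq c\cdot c'=\sum_i(-1)^i[\Tor_i^{\A_x}(\A(x),\A(x))]\in\Corr(\A(x),\A(x)).
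\]
Its image in $\Phi_{\bar x}(\A)_\QQ$ is a Galois representation $W_x$. We call $x$ \emph{relevant} if $W_x\neq0$.
\end{definition}

If $\A(x)$ is split, then in the basis of simple modules $\chi_x$ is the matrix with entries $\sum_i(-1)^i\dim\Ext^i_{\A_x}(S,T)$.

\begin{proposition}\label{prop:mult}
For $\Lambda=\QQ$ we have $\bigoplus_VV^{m(x,V)}\cong W_x$. In particular there are finitely many relevant points. If $\Lambda=\ZZ_\ell$ and $\A(x)$ is split, then only $V=k(x)$ can occur at $x$, and its multiplicity is the rank of $\chi_x$ modulo $\ell$.
\end{proposition}
\begin{proof}
Put $W=\bigoplus_VV^{m(x,V)}$. Then $\A_x\cong W\oplus E$, where no indecomposable summand of $E$ lies in $\MM(k(x),\Lambda)$. So the part of $c\cdot c'$ that passes through $E$ lies in the radical of $\MM(k(x),\Lambda)$. By lemma~\ref{lem:residue}(1), the remaining part is a split epimorphism $\A(x)\to W$ followed by a split monomorphism $W\to\A(x)$. For $\Lambda=\QQ$ the radical is zero by lemma~\ref{lem:field}. In the split case $\End(\A(x))$ is a matrix ring over $\ZZ_\ell$, whose radical is generated by $\ell$.
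\end{proof}

\begin{example}
For the skew group algebra $\CC[u,v]\rtimes\{\pm1\}$ on the quadric cone, the Euler class at the vertex is $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$. A summand supported at the vertex therefore splits off for odd $\ell$, but not for $\ell=2$. So the decomposition of theorem~\ref{thm:decomposition} is not in general defined over $\ZZ$.
\end{example}

\subsection{Comparison of algebras with the same residue algebras}

\begin{theorem}\label{thm:main}
Let $\A$ and $\B$ be regular algebras on $X$ such that $\A(x)$ and $\B(x)$ are Morita equivalent $k(x)$-algebras for all $x\in X$. Then
\begin{enumerate}
\item $\A\cong\B$ in $\MM(X,\ZZ_{(\ell)})$ for every prime $\ell$;
\item $\A^N\cong\B^N$ in $\MM(X,\ZZ)$ for some $N\geq1$.
\end{enumerate}
Hence \eqref{eq:main} holds for all $p$. In particular $\CH^\Delta_p(X,\A)$ and $\CH^\Delta_p(X,\B)$ have isomorphic torsion subgroups. They are isomorphic if one of them is the direct sum of a finitely generated group and a divisible group.
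\end{theorem}
\begin{proof}
We first work in $\MM(X,\ZZ_\ell)$. Write $\A\cong E_0\oplus E$ and $\B\cong E_0\oplus E'$, where $E$ and $E'$ have no indecomposable summand in common. Cancellation in the Krull--Schmidt category $\MM(k(x),\ZZ_\ell)$ gives $E(x)\cong E'(x)$ for all $x$. Suppose that $E\oplus E'\neq0$, and let $x$ be a generic point of its support. The indecomposable summands of $E(x)$ are exactly the $V$ for which $I(x,V)$ occurs in $E$, since all other summands of $E$ vanish near $x$. The same is true for $E'$. As $E(x)\cong E'(x)$ is nonzero, some $I(x,V)$ occurs in both, a contradiction. Thus $\A\cong\B$ over $\ZZ_\ell$.

Choose integral correspondences $f,g$ that agree with this isomorphism and its inverse modulo $\ell$ and $\N$. Over $\ZZ_{(\ell)}$, both $\ell$ and $\N$ lie in the Jacobson radical of each endomorphism ring, by theorem~\ref{thm:nil}. So $fg$ and $gf$ are units, which proves (1).

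For (2) we use a classical fact about genera. Let $O$ be a $\ZZ$-order in a semisimple $\QQ$-algebra and $P$ an $O$-lattice with $P\otimes\ZZ_\ell\cong O\otimes\ZZ_\ell$ for all $\ell$. Then $P^N\cong O^N$ for some $N\geq1$. Indeed, the locally free class group of $O$ is finite, and stably free $O$-modules of rank at least two are free by Bass's cancellation theorem \cite[\S\S41,~49]{CR}.

Let $\mathcal J\supset\N$ be the ideal of integral correspondences which lie in the radical of $\MM(X,\QQ)$, and put $H=\Corr/\mathcal J$. By theorem~\ref{thm:nil}, $\mathcal J$ is nilpotent in every endomorphism ring and the groups $H(-,-)$ are free of finite rank. The fact above applies to $O=H(\A,\A)$ and $P=H(\B,\A)$. A basis of $P^N=H(\B^N,\A)$ gives a morphism $f\colon\B^N\to\A^N$ such that
\[
  f\cdot-\colon H(\A^N,\C)\to H(\B^N,\C)
\]
is bijective for $\C=\A$. It is then bijective for $\C=\B$ too, since this can be checked over each $\ZZ_\ell$, where $\A\cong\B$. By Yoneda's lemma $f$ is invertible modulo $\mathcal J$, and hence invertible.

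The assertion on torsion follows from (1). The last assertion follows from (2) and the classification of finitely generated and of divisible abelian groups.
\end{proof}

\section{Computing the Chow groups}\label{sec:compute}
By an \emph{order} on an integral scheme $X$ with generic point $\eta$ we mean a torsion-free algebra $\A$ such that $\A_\eta$ is central simple over $k(\eta)$.

\subsection{Orders in codimension one}
In codimension one a direct argument gives an integral result. Let $X$ be normal and integral, and let $A$ be a central simple algebra of degree $n$ over its function field. Each $x\in X_{(d-1)}$ defines a discrete valuation $v_x$. Put
\[
  \Cl(X,A)\coloneqq\coker\Bigl(\Kone(A)\to\bigoplus_{x\in X_{(d-1)}}v_x(\Nrd A^\times)\Bigr),
\]
where the map has components $v_x\circ\Nrd$.

\begin{theorem}\label{thm:divisors}
Let $\A$ be a regular order in $A$, and let $r_x$ be the number of simple $\A_x$-modules. Then
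\[
  \CH^\Delta_{d-1}(X,\A)\cong\Cl(X,A)\oplus\ZZ^\rho,\qquad\rho=\sum_{x\in X_{(d-1)}}(r_x-1).
\]
\end{theorem}
\begin{proof}
The sum is finite since $\A$ is generically Azumaya. Let $\partial_x\colon\Kone(A)\to\ZZ^{r_x}$ be the component at $x$ of the map in \eqref{eq:coker}. For $u\in\Kone(A)$, the class $u^n$ and the central element $\Nrd u$ have the same reduced norm, so they differ by a torsion element. Hence
\[
  n\,\partial_x(u)=v_x(\Nrd u)\,[\A_x/\mathfrak m_x\A_x].
\]
So $\partial_x$ is $v_x\circ\Nrd$ followed by an injection of the infinite cyclic group $v_x(\Nrd A^\times)$ into $\ZZ^{r_x}$. By localization, its cokernel embeds into $\Gzero(\A_x)=\Kzero(\A_x)$. This group is free, because it embeds into $\Kzero(\A(x))$. The injection therefore splits for every $x$, and the formula follows.
\end{proof}

A maximal order $\overline\A$ on a regular curve is regular and has $r_x=1$ for all $x$. Thus $\Cl(X,A)=\Cl(\overline\A)$ in that case, and we recover \eqref{eq:BK}.

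\subsection{Chow groups in the regular case}
An \emph{Azumaya model at $x$} is an Azumaya algebra $\B$ on a regular scheme $Y$ which is finite over $\cl x$, with every component of $Y$ dominating $\cl x$. It is a regular algebra on $X$, with $\B_x=\B(x)$.

\begin{lemma}\label{lem:azumaya}
For an Azumaya model, the kernel of $\End(\B)\to\End(\B_x)$ is nilpotent.
\end{lemma}
\begin{proof}
Let $f$ be in the kernel. For a field-valued point $\Spec F\to Y$ put $\beta_F=[\B\otimes_{\OO_Y}F]\in\Phi_F(\B)$. If the point lies over $x$, then $\beta_F\cdot f=0$. Any other point of $Y$ is the centre of a discrete valuation on the function field of its component, and specialization preserves the classes $\beta$. So $\beta_F\cdot f=0$ in all cases, by lemma~\ref{lem:sp} and the injectivity of scalar extension. Over an algebraically closed field, every simple module has a positive multiple of the form $\beta_F$. Thus $f$ acts by zero on all geometric fibres, and theorem~\ref{thm:nil} applies.
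\end{proof}

\begin{theorem}\label{thm:regular}
Let $\A$ be a regular algebra. Suppose that at each relevant point $x$ there is an Azumaya model $(Y^x,\B^x)$ with $\B^x(x)$ Morita equivalent to $\A(x)$. Then there are idempotent integral correspondences $e_x$ of $\B^x$ such that $\A\cong\bigoplus_x(\B^x,e_x)$ in $\MM(X,\ZZ)$. Hence, for all $p$,
\[
  \CH^\Delta_p(X,\A)\cong\bigoplus_{x\text{ relevant}}\CH^\Delta_p(Y^x,\B^x)\cdot e_x.
\]
\end{theorem}
\begin{proof}
Let $E$ be a nonzero summand of $\A$ in $\MM(X,\ZZ)$, and $x$ a generic point of its support. Then $E(x)\cong E_x$ is a summand of $\A_x$ with nonzero fibre, so $x$ is relevant by proposition~\ref{prop:mult}. It is also a summand of $\A(x)\cong\B^x(x)$. By lemma~\ref{lem:azumaya} the corresponding idempotent lifts to an idempotent $e_x$ of $\B^x$. Put $E'=(\B^x,e_x)$, and lift mutually inverse isomorphisms at $x$ to $f\colon E'\to E$ and $g\colon E\to E'$. By the same lemma $fg$ is invertible. So $E\cong E'\oplus E''$, where $\Phi_{\bar x}(E'')=0$ and hence $x\notin\supp E''$. We conclude by noetherian induction on the support.
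\end{proof}

By Tsen's theorem, the hypothesis holds for every regular order in a matrix algebra on a smooth surface over an algebraically closed field. In the absence of monodromy the idempotents disappear.

\begin{corollary}\label{cor:regular}
Let $\A$ be a regular algebra. Suppose that for each relevant $x$ the normalization $Y^x$ of $\cl x$ is finite and regular, and carries an Azumaya algebra $\B^x$ whose generic fibre is Morita equivalent to each simple factor of $\A(x)$. Then, for all $p$,
\[
  \CH^\Delta_p(X,\A)\cong\bigoplus_{x\text{ relevant}}\CH^\Delta_p(Y^x,\B^x)^{\dim W_x}.
\]
\end{corollary}
\begin{proof}
Here $\A(x)\cong\B^x(x)^r$ has endomorphism ring $\Mat_r(\ZZ)$, so its summands are powers of $\B^x(x)$. The preceding proof gives $\A\cong\bigoplus_x(\B^x)^{m_x}$. By lemma~\ref{lem:azumaya}, every nonzero rational summand of $\B^x$ has support $\cl x$. So $m_x=\dim W_x$ by proposition~\ref{prop:mult}.
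\end{proof}

\subsection{Zero-cycles and tame orders on surfaces}
For the rest of section~\ref{sec:compute}, \emph{$X$ is of finite type over a field $k$}. Let $W$ be normal, integral, of dimension $p+1$ and finite over $X$. For an algebra $\A$, a class $\lambda\in\Phi_{k(W)}(\A)$ and $u\in k(W)^\times$, put
\[
  \dv(\lambda,u)\coloneqq\sum_{w\in W_{(p)}}\ord_w(u)\spe_{\OO_{W,w}}(\lambda)\in\Cyc_p(\A),
\]
where scalars are restricted from $k(w)$ to the residue field of the image of $w$.

\begin{lemma}\label{lem:div}
We have $\dv(\lambda,u)\in\Rat_p(\A)$. If $\A$ is regular, then $\dv(\lambda,u)\cdot f=\dv(\lambda\cdot f,u)$ for all $f\in\Corr(\A,\B)$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is the generic fibre of a torsion-free coherent $\A_W$-module $\LL$. Put $\LL'=\LL\cap u^{-1}\LL$. The class $[\LL/u\LL']-[\LL/\LL']$ has cycle $\dv(\lambda,u)$, and it vanishes in $\Kzero(\coh_{\leq p+1}\A)$. The second assertion follows from lemma~\ref{lem:sp}.
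\end{proof}

\begin{proposition}\label{prop:zero}
If $k$ is algebraically closed, then $\CH_0(\A)$ is the direct sum of a finitely generated group and a divisible group. So $\CH^\Delta_0(X,\A)\cong\CH^\Delta_0(X,\B)$ in theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
The proof of lemma~\ref{lem:constructible} and noetherian induction give finitely many varieties $W$, quasi-finite over $X$, with $\OO_W$-free $\A_W$-modules $L$ whose closed fibres $L(w)$ generate $\Cyc_0(\A)$. Two closed points $w\neq w'$ of $W$ lie on an integral curve. Let $C$ be the normalization, in the function field of this curve, of the closure of its image in $X$. By lemma~\ref{lem:div}, specialization of $[L\otimes k(C)]$ defines a homomorphism $\Pic C\to\CH_0(\A)$. It sends a difference of two points to $[L(w)]-[L(w')]$. Such differences generate a quotient of a Jacobian, which is divisible. So $\CH_0(\A)$ is finitely generated modulo a divisible subgroup, and divisible subgroups split off.
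\end{proof}

Let $X$ be a normal surface over an algebraically closed field. Let $\A$ and $\overline\A$ be regular orders in the same central simple algebra, with $\overline\A$ maximal and $\A$ hereditary in codimension one (for instance tame). For an integral curve $C\subset X$ with generic point $x$, let $r_C$ be the number of simple $\A_x$-modules. Let $\widetilde C$ be the normalization of $C$ in the centre of the simple algebra $\overline\A(x)$. Write $r_z(-)$ for the number of simple modules at a closed point $z$.

\begin{corollary}\label{cor:surface}
The sum $\sigma=\sum_z\bigl(r_z(\A)-r_z(\overline\A)-\sum_C(r_C-1)r_z(\OO_{\widetilde C})\bigr)$ has finitely many nonzero terms, and for $a\gg0$
\[
  \CH^\Delta_0(X,\A)\oplus\ZZ^a\cong\CH^\Delta_0(X,\overline\A)\oplus\bigoplus_C(\Pic\widetilde C)^{r_C-1}\oplus\ZZ^{a+\sigma}.
\]
\end{corollary}
\begin{proof}
By the structure theory of hereditary orders \cite[\S39]{Reiner}, the $r_C$ simple factors of $\A(x)$ are Morita equivalent to $\overline\A(x)$, and hence to $k(\widetilde C)$ by Tsen's theorem. So $\A$ and $\overline\A\times\prod_C\OO_{\widetilde C}^{r_C-1}$ have Morita equivalent residue algebras at all non-closed points. By lemma~\ref{lem:constructible} the same holds at all but finitely many closed points $z$. Add factors $k(z)$ on either side to correct these, and apply proposition~\ref{prop:zero}.
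\end{proof}

\subsection{Chow groups in the singular case}
With rational coefficients we need no assumption on singularities or ramification. For a relevant point $x$, choose a finite Galois extension of $k(x)$ whose group $G_x$ is a quotient through which the action on $W_x$ factors. Let $Y^x$ be the normalization of $\cl x$ in this extension.

\begin{theorem}\label{thm:singular}
For every regular algebra $\A$ and every $p$ there is a surjection
\[
  \CH^\Delta_p(X,\A)_\QQ\to\bigoplus_{x\text{ relevant}}\CH_p(Y^x)\otimes_{\ZZ[G_x]}W_x.
\]
It is bijective for $p\geq d-2$, and its kernel is finite-dimensional for $p=d-3$.
\end{theorem}
\begin{proof}
All groups in this proof have rational coefficients. By theorem~\ref{thm:decomposition} and proposition~\ref{prop:mult} it suffices to treat one summand $E=I(x,V)=(\A,e)$. Write $Y=Y^x$, $G=G_x$ and $L=k(Y)$. Choose an idempotent $\varepsilon\in\QQ[G]$ with $V\cong\QQ[G]\varepsilon$. The group $G$ acts on the right on all groups attached to $\OO_Y$, and $E_x\cong(L,\varepsilon)$ by lemma~\ref{lem:field}. Lift this isomorphism to $\varphi\in\Corr(\A,\OO_Y)$ with $\varphi=e\varphi\varepsilon$. Although $Y$ may be singular, $\varphi$ acts as in \eqref{eq:actions}, and gives a map
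\begin{equation}\label{eq:phi}
  \CH_p(E)\to\CH_p(Y)\varepsilon=\CH_p(Y)\otimes_{\ZZ[G]}V.
\end{equation}

\emph{Step 1: $\varphi\colon\Phi_F(E)\to\Phi_F(\OO_Y)\varepsilon$ is surjective for every $F$.}
Taking Galois invariants is exact, so we may assume that $F$ is algebraically closed, and then enlarge it at will. The group $\Phi_F(\OO_Y)$ is spanned by the classes of $F$-points of $Y$. Up to scalar extension, each of these is the tautological class $[L]\in\Phi_L(\OO_Y)$ or its specialization along a discrete valuation of $L$. Since $[L]\varepsilon$ lies in the image of $\varphi$, we conclude by lemma~\ref{lem:sp}.

The group $\Rat_p(\OO_Y)$ is spanned by cycles $\dv([k(y)],u)$ with $y\in Y_{(p+1)}$. So by step~1 and lemma~\ref{lem:div}, $\varphi$ is surjective both on cycles and on rational equivalences. Hence \eqref{eq:phi} is surjective, and its kernel is a quotient of
\begin{equation}\label{eq:kernel}
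  \bigoplus_{z\in X_{(p)}}\ker\bigl(\varphi|\Phi_{k(z)}(E)\bigr).
\end{equation}
We will show that $\varphi$ is injective on $\Phi_{\bar z}(E)$ whenever $z$ has codimension at most two in $\cl x$. By lemma~\ref{lem:constructible}, the points where injectivity fails then lie in a closed subset of codimension at least three in $\cl x$. In view of \eqref{eq:kernel}, this proves the theorem.

We may assume that $z\neq x$. Let $R$ be the strict henselization of $\OO_{X,z}$, with residue field $F$ and punctured spectrum $U$. The algebra $\A_R$ is regular, and $\Phi_F=\Phi_{\bar z}$ rationally. Consider the pairing
\[
  \Phi_F(\A)\times\Gzero(\A_R^\op)\to\QQ,\qquad\langle S,M\rangle=\sum_i(-1)^i\dim_F\Tor_i^{\A_R}(S,M).
\]
Pairing with the indecomposable projective modules shows that its left kernel is zero. Let $\sigma\in\Phi_F(E)$ with $\sigma\cdot\varphi=0$. We must show that $\langle\sigma,\mu\rangle=\langle\sigma,e\mu\rangle$ vanishes for all $\mu$.

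\emph{Step 2: $\langle\sigma,\mu\rangle$ depends only on $\mu|_U$.}
The object $E_z$ is indecomposable and does not lie in the semisimple category $\MM(k(z),\QQ)$. So the composite $E(z)\to E_z\to\A(z)$ is zero, and $\sigma\cdot c'=0$ by lemma~\ref{lem:residue}(2). A simple left $\A_R$-module $M$ is a module over the semisimple algebra $\A(z)_F$, and therefore $\langle\sigma,M\rangle=\langle\sigma\cdot c',M\rangle=0$. The localization sequence gives the claim.

\emph{Step 3: reduction to curves.}
As $Y$ is normal, it is regular over the punctured spectrum of $\OO_{X,z}$. On that scheme $(\OO_Y,\varepsilon)$ has a local endomorphism ring, by lemma~\ref{lem:azumaya}. So $\varphi\colon E\to(\OO_Y,\varepsilon)$ is an isomorphism there, as in the proof of theorem~\ref{thm:decomposition}. After flat base change to $U$ we get $e\mu|_U=\varphi\cdot\nu$ for some $\nu\in\Gzero(Y_U)$.

The scheme $Y_R$ is a disjoint union of normal excellent local schemes $Y_j$ of dimension at most two. The group $\Gzero(Y_U)$ is spanned by the restrictions of the $\OO_{Y_j}$ and, in dimension two, of the $\OO_C$ for integral curves $C\subset Y_j$. The class $\varphi\cdot[\OO_{Y_j}]$ is the restriction of the $j$-th component of $\varphi$, viewed as a class of left $\A_R$-modules. Its pairing with $\sigma$ is the $F$-dimension of the $j$-th component of $\sigma\cdot\varphi$, which is zero.

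\emph{Step 4: curves.}
Let $\LL$ be a finitely generated $(\A_R,\OO_{Y_j})$-bimodule, with $Y_j$ of dimension two. It remains to show that the class $[\LL]\cdot[\OO_C]=[\LL]-[\LL(-C)]$ on $U$ pairs to zero with $\sigma$. Let $q\colon\widetilde Y\to Y_j$ be a resolution \cite{Lipman78}, with exceptional curves $D_i$. For a divisor $D$ on $\widetilde Y$ put
\[
  \mu_D=[\mathbf R\Gamma(\widetilde Y,q^*\LL)]-[\mathbf R\Gamma(\widetilde Y,q^*\LL(-D))]\in\Gzero(\A_R^\op).
\]
If $D$ is the strict transform of $C$, then $\mu_D$ extends the class in question. Let $P$ be a finite projective resolution of a simple $\A_R$-module $S$. It is split exact over $U$, so the cohomology of $K=P\otimes_{\A_R}q^*\LL$ is supported on the closed fibre. Measuring Euler characteristics by $R$-length, Riemann--Roch on the curves $D_i$ gives
\[
  \langle S,\mu_D\rangle=\chi(\widetilde Y,K)-\chi(\widetilde Y,K(-D))=\sum_ia_i\,(D\cdot D_i),
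\]
where $a_i$ is the alternating length of the cohomology of $K$ at the generic point of $D_i$. So $\langle\sigma,\mu_D\rangle$ is a linear function of the numbers $D\cdot D_i$. By step~2 it vanishes when $D$ is exceptional. The matrix $(D_i\cdot D_{i'})$ is negative definite \cite[\S14]{Lipman69}, so the function vanishes identically.
\end{proof}

\begin{example}
The range $p\geq d-2$ is optimal. Let $R=\CC[a,b,u,v]/(av-bu)$, and let $\A=\End_R(R\oplus(a,b))$ be the noncommutative crepant resolution of the conifold \cite{VdB}, with its two idempotents $e_1,e_2$. The two simple modules at the vertex have projective resolutions $P_i\to P_j^2\to P_j^2\to P_i$ with $i\neq j$, so the Euler class there is zero. Away from the vertex $\A$ is Azumaya over a regular scheme. Thus only the generic point is relevant, and for $p=0$ the target in theorem~\ref{thm:singular} is $\CH_0(\Spec R)_\QQ=0$.

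On the other hand, consider the nonzero function $\dim Me_1-\dim Me_2$ on $\Cyc_0(\A)$. For $y\in X_{(1)}$ we have $\A(y)\cong\Mat_2(k(y))$. The relations that $y$ contributes to \eqref{eq:coker} are therefore the cycles $\dv(\lambda,u)$, with $\lambda$ the simple $\A(y)$-module. Both idempotents have rank one on $\lambda$, and hence on its specializations. So the function descends to $\CH^\Delta_0(X,\A)$, which has positive rank.
\end{example}

\section{Two counterexamples}\label{sec:counter}
In this section we show that theorem~\ref{thm:main} fails without regularity, and that one cannot always take $N=1$.

\subsection{Orders of infinite global dimension}
\begin{example}\label{ex:infinite}
Let $R=\ZZ[\sqrt{-5}]$ with fraction field $K$, let $\mathfrak p=(\sqrt{-5})$, and put $A=R+\mathfrak p\Mat_2(R)$. The residue algebras of $A$ are Morita equivalent to those of $R$, and $\CH_0^\Delta(R,R)=\Cl R$ has order two. By \cite[proposition~3.2]{BK}, $\CH_0^\Delta(R,A)$ is the kernel of the rank on $\Kzero(A)$. Projective modules over the stalks of $A$ are determined by their rank, so this kernel is the locally free class group. By Fr\"ohlich's formula \cite{Frohlich} it is the id\`ele class group of $K$ modulo the archimedean factor and the groups $\Nrd(\widehat A_{\mathfrak q}^\times)$. For $\mathfrak q\neq\mathfrak p$ the latter is the full unit group. For $\mathfrak q=\mathfrak p$ it consists of the units congruent to $\pm1$ modulo $\mathfrak p$. As $R^\times=\{\pm1\}$, we obtain an extension of $\Cl R$ by $\FF_5^\times/\{\pm1\}$. Thus $\CH_0^\Delta(R,A)$ has order four.
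\end{example}

\subsection{The M\"obius--Kantor order}
Let $G$ be the quaternion group of order $8$, and put $\nu=\sum_{g\in G}g$. The Swan ideal $P=(3,\nu)\subset\ZZ[G]$ is projective but not stably free \cite{Martinet}, \cite[\S53]{CR}. Non-free projective modules over a quaternion group were used in \cite{TV2} to disprove cancellation for Artin motives. We will make $P$ appear in the Chow group of a regular order.

The nine inflection points of the Fermat cubic in $\mathbb P^2_\CC$ form an affine plane $\FF_3^2$, on which $\mathrm{SL}_2(\FF_3)$ acts by projective transformations \cite{AD}. Remove the origin and the four lines through it. There remain eight points and eight lines with $24$ incidences: the M\"obius--Kantor configuration. The subgroup $G\subset\mathrm{SL}_2(\FF_3)$ acts simply transitively on the points and on the lines. We lift its action to $\CC^3$ by requiring it to fix a vector representing the removed point.

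Consider the quiver with a vertex for each point $p$, a vertex for each line $l$, a central vertex $o$, and arrows $p\to o\to l$. Let $\Gamma$ be its path algebra modulo the $24$ paths $p\to o\to l$ with $p\in l$. It has global dimension two. Let $T$ be the $\Gamma$-module in which $T_o=\CC^3$, $T_p\subset\CC^3$ is the line representing $p$, and $T_l$ is the quotient of $\CC^3$ by the plane representing $l$. It is faithful of dimension $19$, so $\Gamma$ is a subalgebra of $\Omega\coloneqq T^*\otimes T\cong\Mat_{19}(\CC)$. The group $G$ acts compatibly on $T$, $\Gamma$ and $\Omega$. Put
\[
  A_0\coloneqq\Gamma+t\,\Omega[t]\subset\Mat_{19}(\CC[t]).
\]

\begin{lemma}\label{lem:MK}
We have $\mathbf R\!\Hom_\Gamma(T,T)=\CC$, and every finite-dimensional $\Gamma$-module has finite projective dimension over $A_0$.
\end{lemma}
\begin{proof}
The standard complex computing $\Ext^*_\Gamma(T,T)$ has terms indexed by vertices, arrows and relations. They have dimensions $25$, $48$ and $24$, so the Euler characteristic is $1$. The configuration contains a projective frame, so $\End_\Gamma(T)=\CC$. It thus suffices to show that $\Ext^1_\Gamma(T,T)=0$, that is, that every deformation of the configuration over the dual numbers is projectively trivial.

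Identify $\FF_3^2$ with $\FF_9$, and number the points by the powers of a root of $w^2+w+2$. The lines are then the sets $\{i,i+1,i+3\}\subset\ZZ/8$. Normalize
\[
  p_0=(1:0:0),\quad p_2=(0:1:0),\quad p_4=(0:0:1),\quad p_6=(1:1:1).
\]
The incidences give successively
\[
  p_7=(1:a:0),\quad p_1=(0:1-a:1),\quad p_3=(1-a:1-a:1),\quad p_5=(1-a:1:1).
\]
The line $\{4,5,7\}$ forces $a^2-a+1=0$. This equation has simple roots, so the deformation is trivial.

By duality $T\otimes^{\mathbf L}_\Gamma T^*=\CC$, so multiplication is an isomorphism $\Omega\otimes^{\mathbf L}_\Gamma\Omega\cong\Omega$. It follows that $t\,\Omega[t]\cong\Omega\otimes_\Gamma^{\mathbf L}A_0$ has finite projective dimension over $A_0$. The same then holds for $\Gamma=A_0/t\,\Omega[t]$, and hence for all finite-dimensional $\Gamma$-modules.
\end{proof}

The base scheme comes from an equivariant form of Claborn's construction \cite{Claborn}.

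\begin{lemma}\label{lem:claborn}
For every $\ZZ[G]$-module $M$ there is an \'etale $G$-Galois extension $R\subset\widetilde R$ of Dedekind $\CC$-algebras with $\Pic\widetilde R\cong M$ as $G$-modules.
\end{lemma}
\begin{proof}
Choose a field $L\supset\CC$ with a faithful $\CC$-linear action of $G$. Grade $L[x_{m,i}:m\in M,\,i\in\mathbb N]$ by $\deg x_{m,i}=m$, and let $S$ be the subring of degree zero. Every variable is the greatest common divisor of two monomials of degree zero, so these monomials form a Krull monoid with class group $M$. By Chouinard's theorem on monoid rings \cite{Chouinard}, $S$ is a Krull domain with class group $M$, where the prime $S\cap(x_{m,i})$ has class $m$. This identification is equivariant for the semilinear action $gx_{m,i}=x_{gm,i}$.

Let $\widetilde R$ be obtained from $S$ by inverting all prime elements. By Nagata's theorem this does not change the class group. A prime of $S$ of height at least two contains nonzero elements $a,b$ lying in no common prime of height one. It therefore contains the prime element $ax_{0,i}+b$, where $x_{0,i}$ occurs in neither $a$ nor $b$. So $\widetilde R$ is a Krull domain of dimension at most one, hence Dedekind. Put $R=\widetilde R^G$. Galois descent gives $\widetilde R=R\otimes_{L^G}L$, which implies the remaining assertions.
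\end{proof}

\begin{theorem}\label{thm:counter}
There are a regular affine scheme $X$ of dimension two, a regular order $\A$ and a regular algebra $\B$ on $X$, such that $\A(x)$ and $\B(x)$ are Morita equivalent for all $x$, but $\CH^\Delta_0(X,\A)$ and $\CH^\Delta_0(X,\B)$ are not isomorphic as abelian groups.
\end{theorem}
\begin{proof}
Corner \cite{Corner} proved that every countable ring with reduced torsion-free additive group is the endomorphism ring of a torsion-free abelian group. Choose a torsion-free $M$ with $\End_\ZZ(M)=\ZZ[G]$, and take $R\subset\widetilde R$ as in lemma~\ref{lem:claborn}. Write $\pi\colon\widetilde C\to C$ for the corresponding cover. Put $X=\Spec R[t]$ and identify $C$ with $\{t=0\}$. Define
\[
  \A=(\widetilde R\otimes_\CC A_0)^G,\qquad\mathcal T=(\widetilde R[t]\otimes_\CC T)^G,\qquad\B=\OO_X\times\OO_{\widetilde C}\times\OO_{\widetilde C}.
\]
The $\A$-module $\mathcal T$ is locally free over $\OO_X$, and outside $C$ it gives a Morita equivalence between $\OO_X$ and $\A$. Moreover $\A/t\A$ surjects with nilpotent kernel onto
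\[
  (\widetilde R\otimes\Gamma/\rad\Gamma)^G=R\times\widetilde R\times\widetilde R.
\]
So $\A$ and $\B$ have Morita equivalent residue algebras everywhere. At a point $c\in\widetilde C$, the simple modules of $\widetilde R\otimes A_0$ are the $k(c)\otimes S$ with $S$ a simple $\Gamma$-module. They have finite projective dimension by lemma~\ref{lem:MK}. By faithfully flat descent, $\A$ is regular.

The ring $\widetilde R$ is not principal, so $R$ has infinitely many maximal ideals and is Jacobson. Every closed point of $X$ thus lies on an affine line over a closed point of $C$. Hence $\Rat_0(\OO_X)=\Cyc_0(\OO_X)$ and $\CH_0(\B)\cong M^2$.

Next we compute $\CH_0(\A)$ from \eqref{eq:coker}. The exact functor $-\otimes\mathcal T$ induces a map $\delta\colon\Cyc_0(\OO_X)\to\Cyc_0(\A)$ compatible with the boundary maps. It is bijective on the cycles supported outside $C$. For a closed point $c\in C$, the composition factors of $T$ give $\delta(c)=(3c,\pi^*c,\pi^*c)$. The generic point of $C$ contributes as relations the principal divisors on $C\sqcup\widetilde C\sqcup\widetilde C$. Every other $y\in X_{(1)}$ contributes the image under $\delta$ of its relations for $\OO_X$. So $\Rat_0(\A)$ is generated by these principal divisors and the image of $\delta$, and
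\[
  \CH_0(\A)\cong(\Pic C\oplus M\oplus M)/\{(3c,\pi^*c,\pi^*c):c\in\Pic C\}.
\]
We claim that $(c,m,m')\mapsto(\pi^*c-3m,\,m-m')$ identifies this group with $PM\oplus M$. We have $\pi^*\pi_*=\nu$ and $\pi^*c=(9-\nu)\pi^*c$, so the image is as stated. Suppose that $\pi^*c=3m$ and $m=m'$. Then $m$ is invariant because $M$ is torsion-free. Using $\pi_*\pi^*=8$, one finds that $c'=3c-\pi_*m$ satisfies $3c'=c$ and $\pi^*c'=m$. This proves the claim.

Since $P$ is projective, $P\otimes_{\ZZ[G]}M$ is torsion-free. The kernel of its surjection onto $PM$ is killed by $3$, so $PM\cong P\otimes_{\ZZ[G]}M$. As right modules over $\End_\ZZ(M)=\ZZ[G]$ we therefore have
\[
  \Hom_\ZZ(M,\CH_0(\A))\cong P\oplus\ZZ[G],\qquad\Hom_\ZZ(M,\CH_0(\B))\cong\ZZ[G]^2.
\]
These modules are not isomorphic, because $P$ is not stably free.
\end{proof}

\begin{remark}
The scheme in theorem~\ref{thm:counter} is not constructed as a variety. We do not know whether the two Chow groups in theorem~\ref{thm:main} are always abstractly isomorphic when $X$ is of finite type over a field.
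\end{remark}

\end{document}
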